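# Non-BPS Charges and Brane Transfer in Toroidal Orientifolds, With and Without Flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the K-theory charges of D-branes in every flat $\mathbb Z_2$ orientifold of a torus, for any dimension, affine involution and discrete $B$-field. Two such orientifolds turn out to be T-dual if and only if their torsion charges agree. We also compute the full charge spectrum of $T^6/\mathbb Z_2$ with O3$^-$ planes and arbitrary NS-NS flux, where a quadratic parity of the flux decides whether a $\mathbb Z_2$ string and a $\mathbb Z_2$ particle exist. Finally, we find all relations among branes stuck at the O-planes of a flat $T^n/\mathbb Z_2$. They follow from a single rule, which contains both brane transfer and the decay of a brane caused by a distant O-plane.

## 1. Introduction

An orientifold can support D-branes that couple to no Ramond-Ramond field and are nevertheless stable. They arise as defects in a tachyon condensate [1], and the charges that protect them are torsion elements of a K-theory group [2]. Such charges depend on the whole compactification and cannot be read off from its massless fields.

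Bergman, Gimon and Hořava [3] computed these groups for Type I theory on a torus and for Type $\widetilde{\rm I}$ theory on a circle. They showed that the T-duals of Type I have the same groups (see also [4]). They also met two global effects. A brane stuck at one O-plane can be transferred to another, and a charge that seems conserved near an O$^-$ plane can disappear because of an O$^+$ plane elsewhere. They asked for an extension to all models without vector structure [5], and expected both effects to occur more widely. This paper settles these questions for all flat tori, and then goes on to backgrounds with flux.

In Section 2 we give a closed formula for the charges of an arbitrary flat toroidal orientifold. It implies a converse to T-duality invariance: the torsion charges determine the T-duality class.

In Section 3 we turn on NS-NS flux in the orientifold $T^6/\mathbb Z_2$ familiar from moduli stabilization [6]. We find the complete spectrum for every flux compatible with 64 O3$^-$ planes. Part of the answer comes from the usual mechanism of brane decay in a flux [7], which is linear in $H$. There is also a second effect, quadratic in $H$, which requires all six compact dimensions.

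In Section 4 we determine which configurations of branes at the O-planes carry no charge. The conserved quantities are the polynomials of low degree over $\mathbb F_2$ that vanish on the O$^+$ planes. The technical background is collected in an appendix.

As in [3], we take the K-theory classification of charges as our starting point, now in its twisted form [8,9]. Our results are statements about these groups. We do not impose tadpole cancellation, and we include neither RR flux nor holonomy of $(-1)^{F_L}$.

Several earlier works are close to ours. Doran, Méndez-Diez and Rosenberg computed the charges for all orientifolds of $S^1$ and $T^2$ [10]. T-duality isomorphisms were established by Rosenberg [11], by Gomi, Kubota and Thiang [12], and for torus bundles by Baraglia [13], who also factors tori with a restricted class of twists into indecomposable pieces. The list of normal forms in Section 2 is due to Keurentjes [14] and to Gao and Hori [9]. Distributions of half-branes in the absence of O$^+$ planes were studied in [5,15], and the linear effect of flux on non-BPS branes in $T^6/\mathbb Z_2$ was discussed in [16]. To our knowledge, statements (A)–(D) below are new apart from these special cases.

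## 2. Flat Orientifolds

### 2.1. Charges and T-duality

Let $X=\mathbb R^n/\mathbb Z^n$ carry an affine involution $\sigma$ whose linear part has $m$ eigenvalues $-1$. The $B$-field and the types of the O-planes are encoded in a twist
$$\tau\in H^3_{\mathbb Z_2}(X;\mathbb Z(1)).$$
This is Borel cohomology, and $\sigma$ acts on $\mathbb Z(k)$ by $(-1)^k$. The image of $\tau$ in $H^3(X;\mathbb Z)$ is the flux $H$, and we call the orientifold *flat* if $H=0$.

Let $u$ generate $H^1_{\mathbb Z_2}({\rm pt};\mathbb Z(1))=\mathbb Z_2$. At a point of an O-plane, $\tau$ restricts to $0$ (an O$^-$ plane) or to $u^3$ (an O$^+$ plane).

Branes of codimension $s$ in the non-compact dimensions have charges in the relative group
$$\mathcal C_s=KR^{-m}(S^s\times X,\,X;\,\tau)=KR^{-m-s}(X,\tau),\tag{2.1}$$
which depends on $s$ mod 8. We assemble these groups into one $KO$-module spectrum $M=M(X,\tau)$, with $\mathcal C_s=\pi_sM$. We write $t$ for desuspension, so that $\pi_s(t^kM)=\pi_{s+k}M$, and polynomials in $t$ denote direct sums. In this notation the result of [3] for Type I on $T^n$ is $M=(1+t)^nKO$. The module of a product is the tensor product of the modules of its factors (see the appendix).

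Suppose that two orientifold tori $X$ and $\hat X$ are fibred equivariantly by parallel circles over the same base, and that $\sigma$ reverses exactly one of the two fibres. They are related by an *elementary T-duality* if their twists become isomorphic on the fibre product, by an isomorphism which on each $S^1\times\hat S^1$ is a line bundle of degree $\pm1$. We call two orientifolds *T-dual* if they are connected by such steps and by affine changes of coordinates.

T-dual orientifolds have equivalent modules (cf. [13]). Indeed, pullback to the fibre product followed by pushforward gives a map $M\to\hat M$, because the degree of the pushforward cancels the change in $m$. Its complexification is the T-duality isomorphism of complex twisted K-theory [17]. By (A.2), it is therefore an equivalence.

### 2.2. $D=9$ and $D=8$

We first recall the models from which all others are built. Let $S_+$, $S_-$ and $S_\delta$ be the circle with the trivial involution, the reflection and the half shift. Let $T_{\rm sw}$ be the two-torus whose coordinates are swapped by $\sigma$. The circles $S_\pm$ carry degree-one classes
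$$x\in H^1_{\mathbb Z_2}(S_+;\mathbb Z(0)),\qquad y\in H^1_{\mathbb Z_2}(S_-;\mathbb Z(1)),$$
where $y$ restricts to $0$ and $u$ at the fixed points $0$ and $\frac12$. There are three basic families [5,9,10]:

| Family | Models | $M$ |
|---|---|---|
| I, IA | $S_+$, $\ S_-$ | $(1+t)KO$ |
| $\widetilde{\rm I}$, $\widetilde{\rm IA}$ | $S_\delta$, $\ (S_-,u^2y)$ | $KSC$ |
| No vector structure | $(S_+^2,ux_1x_2)$, $\ T_{\rm sw}$, $\ (S_-^2,uy_1y_2)$ | $2t\,KO\oplus KU$ |

To see that the models in each row are T-dual, take an untwisted circle bundle over a base $B$, with equivariant Euler class $\chi$. If $\sigma$ preserves the fibre direction, its dual is $(B\times S_-,\chi y)$. Otherwise its dual is $(B\times S_+,\chi x)$. The tautological trivialization of $\chi$ on the total space supplies the required isomorphism of twists.

The first two rows have $B={\rm pt}$ and $\chi=0,u^2$. For the third row, project $T_{\rm sw}$ by the sum or the difference of its coordinates. This gives $(B,\chi)=(S_+,ux_1)$ or $(S_-,uy_1)$.

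The first two modules are standard [3,18]. The torus $T_{\rm sw}$ splits stably into a fixed point, a free pair of 1-cells, and a 2-cell with one reflected direction (see the appendix). Since $m=1$, its module is $t(KO\oplus tKU\oplus KO)\simeq 2t\,KO\oplus KU$.

### 2.3. $D<8$

We show in the appendix that every flat orientifold can be written as
$$X=S_\delta^{\,n_\delta}\times S_+^{\,n_+}\times S_-^{\,n_-}\times T_{\rm sw}^{\,n_{\rm sw}},\qquad n_\delta\in\{0,1\},\tag{2.2}$$
$$\tau=u\sum_{i<j}w_{ij}x_ix_j+u\sum_{i<j}q_{ij}y_iy_j+u^2\sum_iq_iy_i+u^3q_0 .\tag{2.3}$$
The coefficients lie in $\mathbb F_2$, and the last two terms can be dropped when $n_\delta=1$.

Label the fixed points of $S_-^{n_-}$ by $p\in\mathbb F_2^{n_-}$. The last three terms of (2.3) restrict at $p$ to $u^3q(p)$, where
$$q(p)=\sum_{i<j} q_{ij}p_ip_j+\sum_i q_ip_i+q_0,$$
and they are determined by this function.

Every affine transformation of $\mathbb F_2^{n_-}$ lifts to the torus. By Dickson's theorem [19] we may therefore assume, as in [14], that
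$$q=p_1p_2+\dots+p_{2k-1}p_{2k}+\ell,\qquad \ell=0,\ 1\ \text{ or }\ p_{2k+1}.\tag{2.4}$$
Similarly, $GL(n_+,\mathbb Z)$ brings the alternating matrix $w$ to standard form.

The orientifold is now a product of models from the table. Let $r$ be the number of factors from the third row,
$$r=n_{\rm sw}+\tfrac12\,{\rm rank}(w_{ij})+\tfrac12\,{\rm rank}(q_{ij}).$$
For the remaining factors there are three possibilities, which we label by $\epsilon$:

- $\epsilon=+$: all come from the first row.
- $\epsilon=-$: all come from the first row, and there is an overall twist $u^3$.
- $\epsilon=0$: exactly one comes from the second row.

Thus $\epsilon$ is the sign of the number of O$^-$ planes minus the number of O$^+$ planes. Multiplying the modules gives
$$M\simeq(2t\,KO\oplus KU)^{\otimes r}\otimes\begin{cases}(1+t)^{n-2r}KO,&\epsilon=+,\\ t^4(1+t)^{n-2r}KO,&\epsilon=-,\\ (1+t)^{n-2r-1}KSC,&\epsilon=0.\end{cases}\tag{2.5}$$

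Any term of (2.5) with a factor $KU$ is a summand of the complex K-theory of a torus, and has no torsion. All torsion therefore comes from the term $(2t)^r$. The torsion of $KO$ is a $\mathbb Z_2$ in degrees $1,2$ mod 8, and that of $KSC$ is a $\mathbb Z_2$ in degree $1$ mod 4. Rationally, each model in the table has the same module as Type I in the same dimension. With the notation
$$[a;b]_N=\sum_{j\equiv b\ ({\rm mod}\ N)}\binom aj ,$$
we obtain our first result.

**(A)** *Every flat orientifold of $T^n$ has $\mathcal C_s=\mathbb Z^{[n;-s]_4}\oplus\mathbb Z_2^{\kappa_s}$, where*
$$\kappa_s=\begin{cases}2^r\,[\,n-2r+1;\ 2-r-s\,]_8,&\epsilon=+,\\ 2^r\,[\,n-2r+1;\ 6-r-s\,]_8,&\epsilon=-,\\ 2^r\,[\,n-2r-1;\ 1-r-s\,]_4,&\epsilon=0.\end{cases}\tag{2.6}$$

The first line covers Type I with a discrete $B$-field of any rank $2r$. For $n=2$, the formula reproduces [10]. For $n=6$ and $\epsilon\ne-$, the values of $\kappa_s$ are:

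| $(r,\epsilon)$ | Space-filling, $s=0$ | Walls, $s=1$ | Strings, $s=2$ | Particles, $s=3$ | Instantons, $s=4$ |
|---|---|---|---|---|---|
| $(0,+)$ | 21 | 7 | 1 | 1 | 7 |
| $(1,+)$ | 10 | 2 | 0 | 0 | 2 |
| $(2,+)$ | 4 | 0 | 0 | 0 | 0 |
| $(3,+)$ | 0 | 0 | 0 | 0 | 0 |
| $(0,0)$ | 6 | 6 | 10 | 10 | 6 |
| $(1,0)$ | 2 | 2 | 6 | 6 | 2 |
| $(2,0)$ | 0 | 0 | 4 | 4 | 0 |

In particular, a $B$-field of maximal rank removes every torsion charge of four-dimensional Type I theory.

### 2.4. T-duality classes

Orientifolds with the same $(n,r,\epsilon)$ are T-dual, since we can dualize them factor by factor. Conversely, put $\zeta=e^{2\pi i/8}$. In all three cases (2.6) gives
$$\sum_{s=0}^7\kappa_s\zeta^s=\epsilon\,2^r\zeta^{2-r}(1+\zeta^{-1})^{n-2r+1}.\tag{2.7}$$
This sum vanishes exactly when $\epsilon=0$. Next, $\sum_s\kappa_s$ equals $2^{n-r}$ if $\epsilon=0$ and $2^{n-r+1}$ otherwise, which determines $r$. Then (2.7) determines $\epsilon$. Since T-duality preserves the charge groups, we conclude:

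**(B)** *Two flat orientifolds of $T^n$ are T-dual if and only if the torsion subgroups of their $\mathcal C_s$ are isomorphic for all $s$ mod 8.*

The torsion charges thus separate all $\lfloor 3n/2\rfloor+2$ classes.

## 3. Orientifolds with Flux

### 3.1. The spectrum

From now on $X=S_-^n$, with coordinates $\xi_i\in\mathbb R/\mathbb Z$. The general twist is (2.3) without the first term, plus $\sum H_{ijk}y_iy_jy_k$. The function $q$ acquires the cubic term $\sum H_{ijk}p_ip_jp_k$, and a twist is determined by $H$ and $q$. Hence all O-planes are of type O$^-$ exactly when
$$\tau=2h,\qquad h=\sum_{i<j<k} h_{ijk}\,y_iy_jy_k\in\Lambda^3\mathbb Z^n ,$$
in agreement with [6]. We assume this throughout the present section.

For $n=6$ and $h\neq0$, we need three invariants:

- $g$, the greatest common divisor of the $h_{ijk}$.
- $d_1,\dots,d_6\ge0$, the elementary divisors of the map $\Lambda^1\mathbb Z^6\to\Lambda^4\mathbb Z^6$, $y\mapsto y\wedge h$.
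- The parity $\nu=\sum h_Ih_{I^c}$ mod 2, summed over the ten ways of splitting the indices into two triples.

The parity is independent of the basis. It is clearly invariant under permutations. Writing $h=h'+y_6\wedge\Omega$ gives $\nu=\int_{T^5} h'\wedge\Omega$ mod 2, so it is also invariant under $GL(5,\mathbb Z)$. Together these generate $GL(6,\mathbb Z)$.

Let $\eta$ and $\alpha$ generate $\pi_1KO$ and $\pi_4KO$, and let $N_d$ be the cone of $d\alpha:t^4KO\to KO$. Then $N_0=(1+t^3)KO$. For $d\ne0$, the relations $\alpha^2=4$ and $\alpha\eta=0$ give
$$\pi_0N_d,\dots,\pi_7N_d=\mathbb Z_{4d},\ \mathbb Z_2,\ \mathbb Z_2,\ 0,\ \mathbb Z_d,\ 0,\ \mathbb Z_2,\ \mathbb Z_2 .\tag{3.1}$$

**(C)** *Consider $T^6/\mathbb Z_2$ with O3$^-$ planes and flux $H=2h\neq0$. If $\nu=0$, then*
$$M\simeq(1+t^3)N_g\ \oplus\ (t+t^2)\bigoplus_{j=1}^6N_{d_j}\ \oplus\ 9t^2(1+t)^2KO.\tag{3.2}$$
*If $\nu=1$, the charge groups are those of (3.2) with one $\mathbb Z_2$ removed from $\mathcal C_2$ and one from $\mathcal C_3$.*

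When no $d_j$ vanishes, set $G=\bigoplus_j\mathbb Z_{d_j}$. The four-dimensional spectrum is then:

| Object | Charge group |
|---|---|
| Space-filling | $\mathbb Z^9\oplus\mathbb Z_{4g}\oplus\mathbb Z_2^{21}$ |
| Walls | $\mathbb Z^{18}\oplus\mathbb Z_g\oplus\mathbb Z_2^7$ |
| Strings | $\mathbb Z^9\oplus G\oplus\mathbb Z_2^{1-\nu}$ |
| Particles | $G\oplus\mathbb Z_2^{1-\nu}$ |
| Instantons | $\mathbb Z^9\oplus\mathbb Z_g\oplus\mathbb Z_2^7$ |

We prove (C) by adding wrapped branes in order of increasing dimension.

### 3.2. Wrapped branes

Let $*$ be the point with all $\xi_i=\frac12$, and give $X$ the product cell structure with vertex $*$. Filter $M$ by the classes that vanish on successive skeleta. Each subset $J\subset\{1,\dots,n\}$ then contributes one cell $t^{|J|}KO$. It represents a brane wrapped on the coordinate subtorus through the origin along $J$, and we call it a $|J|$-cell. The module of that subtorus is the subcomplex formed by the subsets of $J$.

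Let $M_i$ consist of the cells with $|J|\le i$. The 0-cell is generated by the half-brane $e$ at the origin. The module $M_{n-1}$ is the K-theory of the pair $(X,*)$, so it does not depend on the choice of axes. The top cell is attached by the class
$$\theta\in\pi_{-n-1}M_{n-1}=KR^1(X,*;\tau),$$
which is the boundary of $1\in KR^0(*)$.

An $i$-cell is attached to an $(i-k)$-cell through the group $\pi_{-k-1}KO$:

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\pi_{-k-1}KO$ | $0$ | $0$ | $\mathbb Z\,\alpha$ | $0$ | $\mathbb Z_2\,\eta^2$ | $\mathbb Z_2\,\eta$ |

After complexification, the map with $k=3$ is the differential $d_3$ of twisted K-theory, which on a torus is multiplication by $\pm H$ [20]. Since $\alpha$ complexifies to twice a generator, this map is $\pm\alpha$ times
$$h\cap:\ H_i(X)\to H_{i-3}(X).$$
The zeros in the table now imply
$$M_4=A\oplus B\oplus\big(H_2(X)\otimes t^2KO\big),\tag{3.3}$$
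where $A$ contains the 0-cell and the 3-cells, and $B$ contains the 1-cells and the 4-cells. The module $A$ is the sum of free 3-cells and the cone $N_g$, with $g$ the divisibility of $h$. The 5-cells are attached in
$$\pi_{-6}M_4=\mathbb Z_2\,\eta^2e\ \oplus\ \alpha H_2(X),\tag{3.4}$$
whose first summand is $\pi_{-6}A$.

### 3.3. $D=5$

We need one fact about the five-torus.

*If $n=5$ and $h$ is even, then neither $\theta$ nor any multiple $\alpha z$, with $z\in\pi_{-2}M_4$, has an $\eta^2e$ component in (3.4).*

The statement about $\alpha z$ follows from (A.3), applied to the summand $A$.

For $\theta$, note that $h$ is dual to an alternating $5\times5$ matrix, which has a primitive null vector. We can therefore choose coordinates with $X=F\times S_-$, $F=T^4$ and $h=y_5\wedge\omega$, where $\omega$ is even. The class $1$ at $*$ extends to the two slices $F_0,F_1$ at $\xi_5=0,\frac12$. By the gluing formula (A.4), $\theta$ is the image of $1-L\in K(F)$, where $c_1(L)=\pm\omega$.

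Write $L=L_0^2$. Then
$$L-1=2(L_0-1)+(L_0-1)^2.$$
This is divisible by two, because the intersection form of $T^4$ is even. So $\theta$ is divisible by two, which proves the claim.

### 3.4. $D=4$

Now let $n=6$. Choose coordinates in which $y_j\wedge h$ is $d_j$ times the $j$-th element of a basis of $\Lambda^4\mathbb Z^6$. The restriction of $h$ to a five-torus $\xi_j={\rm const}$ then has divisibility $d_j$. Note that $g$ divides every $d_j$.

The map $H_5\to H_2$ is $y\mapsto y\wedge h$ under Poincaré duality, and $H_4\to H_1$ is its transpose. Hence
$$A=N_g\oplus19\,t^3KO,\qquad B=\bigoplus_jtN_{d_j}\oplus9\,t^4KO.$$
The bottom cell of $tN_{d_j}$ is the class $v_j$ of the $j$-th coordinate circle.

*The 5-cells.* The $j$-th 5-cell is attached by $d_j\alpha z_j+\phi_j\eta^2e$, where the $z_j$ are part of a basis of 2-cells and $\phi_j\in\mathbb Z_2$. If $d_j$ is even, then $\phi_j=0$ by Section 3.3. If $d_j$ is odd, so is $g$, and by (A.3) there is a class $\tilde\eta\in\pi_{-2}N_g$ with $\alpha\tilde\eta=\eta^2e$. Replacing $z_j$ by $z_j+\phi_j\tilde\eta$ removes $\phi_j$. Therefore
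$$M_5=A\oplus B\oplus E,\qquad E=\bigoplus_jt^2N_{d_j}\oplus9\,t^2KO.\tag{3.5}$$

*The 6-cell.* Since $\pi_{-7}E=0$, its attaching class has the form
$$\theta=g\alpha\gamma+\mu\,\eta e+\sum_j\psi_j\eta^2v_j,\qquad\mu,\psi_j\in\mathbb Z_2.\tag{3.6}$$
Here $\gamma$ is the primitive 3-cycle dual to $h/g$. Because $h\wedge h=0$, it generates one of the 19 free summands of $A$.

Suppose $d_j$ is even, and restrict (3.6) to the five-torus $\xi_j=\frac12$. This sends $\theta$ to the attaching class $\theta'$ of that torus, and $v_j$ to its half-brane $e'$. It kills $e$ and the other $v_k$. Thus $\theta'=g\alpha\gamma'+\psi_j\eta^2e'$, and Section 3.3 gives $\psi_j=0$.

If $d_j$ is odd, we remove $\psi_j$ by adding to $\gamma$ the class $\psi_j\tilde\eta$ of $tN_{d_j}$, again using (A.3). We are left with
$$\theta=g\alpha\gamma+\mu\,\eta e.\tag{3.7}$$

*The parity.* It remains to find $\mu$. By (3.7) we have $\eta\theta=\mu\,\eta^2e$, and $\eta^2e\ne0$ in $M_5$ by (3.5). So it suffices to compute $\eta\theta$, the boundary of $\eta\in KR^{-1}(*)$. We may use any coordinates for this. As in Section 3.3, choose them so that
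$$X=F\times S_-\times S_-,\qquad h=y_5\wedge\omega+y_6\wedge\Omega ,$$
with $\omega$ a two-form on $F$ and $\Omega$ a two-form on $Y=F\times S_-$. Then $\nu=\int_F\omega\wedge\Omega$ mod 2.

Let $\lambda=[F_0]-[F_1]\in KR^{-1}(Y,\tau)$ be the difference of two branes wrapped on the slices of $Y$. Exactly one slice contains $*$, so $\lambda$ restricts there to the Euler class $\eta$. Its complexification is $c\lambda=(1-L_\omega)[F_0]$, where $c_1(L_\omega)=\pm\omega$.

Place $\lambda$ on both slices $\xi_6=0,\frac12$ of $X$. By (A.4), the boundary of this pair is
$$(1-L_\Omega)(1-L_\omega)[F_0]=\pm\Big(\int_F\omega\wedge\Omega\Big)\,[{\rm pt}].$$
By naturality, its image in $KR^0(X,*;\tau)=\pi_{-6}M_5$ is $\eta\theta$. On the other hand, the image of the complex point class is its realification, which in this degree is $\eta^2e$ by (A.1). Hence
$$\mu=\nu.\tag{3.8}$$

If $\nu=0$, the 6-cell and $\gamma$ form $t^3N_g$, and we obtain (3.2).

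If $\nu=1$, then $g$ is odd, and $(1+t^3)N_g$ is replaced by the cone of
$$(\eta e,\,g\alpha):\ t^7KO\to N_g\oplus t^3KO.$$
We compare its long exact sequence with that for $\nu=0$:

- In degree 1 the cokernel becomes $\mathbb Z_{2g}$, which is still $\mathbb Z_2\oplus\mathbb Z_g$.
- The element $\eta$ now maps to $\eta^2e$. This removes the $\mathbb Z_2$ in degree 2 and the one in degree 3.
- In degree 4, the extension of $\mathbb Z_2$ by $\mathbb Z_g$ splits because $g$ is odd.

The other degrees are unchanged, and this proves (C).

The two charges that disappear are the unwrapped $\mathbb Z_2$ string $\eta^2e$ and the non-BPS particle wrapped on the whole of $T^6$. For example, both survive for $H=2y_1y_2y_3+4y_4y_5y_6$, and both are lost for $H=2y_1y_2y_3+2y_4y_5y_6$.

## 4. Brane Transfer

### 4.1. Unwrapped branes

By Section 2, every flat orientifold is T-dual to one on $X=S_-^n$. We work in this frame, and again allow O-planes of both types. They form the affine space $\mathbb F_2^n$, in which $Z=\{q=0\}$ is the set of O$^-$ planes. Every affine subspace of $\mathbb F_2^n$ is the fixed set of an invariant subtorus of the same dimension.

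An O$^-$ plane at $p$ supports three kinds of unwrapped branes with $s\le2$:

- the half D$(9-n)$-brane $e_p$, with $s=0$;
- the non-BPS D$(8-n)$-brane $\eta e_p$, with $s=1$;
- the non-BPS D$(7-n)$-brane $\eta^2e_p$, with $s=2$.

In these degrees an O$^+$ plane supports only whole D$(9-n)$-branes. The degrees $s=4,5,6$ are obtained by exchanging the two types of plane, and there are no local charges for $s=3,7$.

Fix $s\in\{0,1,2\}$, and place $k_p$ branes of degree $s$ at each O-plane $p$. For $s=0$, the *rank* of the configuration is its net number of half-branes, with a whole brane counting twice.

**(D)** *In a flat orientifold, the configuration has zero charge if and only if its rank vanishes (when $s=0$) and*
$$\sum_{p\in Z}f(p)\,k_p=0\pmod 2\tag{4.1}$$
*for every polynomial $f$ on $\mathbb F_2^n$ of degree at most $2-s$ that vanishes on the O$^+$ planes.*

*For $s=1,2$ and $n\le6$, the same is true for an arbitrary twist with flux, with one exception. If $n=6$, $q=0$ and $\nu=1$, every configuration with $s=2$ has zero charge.*

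In the language of codes, the conserved quantities form a shortened Reed–Muller code.

### 4.2. Transfer operations

The basic operation is the following, and it holds with or without flux.

*Let $V\subset\mathbb F_2^n$ be an affine subspace of dimension $3-s$. There is a configuration of zero charge, supported on $V$, with $k_p$ odd at every O$^-$ plane in $V$.*

Let $Y$ be a subtorus with fixed set $V$, and let $U$ be the complement in $Y$ of small balls around the fixed points. The involution is free on $U$. The quotient is a connected manifold with boundary, of dimension at most three, so $H^3_{\mathbb Z_2}(U;\mathbb Z(1))=0$. The twist $\tau+u^3$ is therefore trivial on $U$, and there is a class $\lambda\in KR^{-4}(U,\tau)$ of rank one.

The exact sequence of the pair $(Y,U)$ reads
$$KR^{-4}(U,\tau)\xrightarrow{\ \partial\ }\bigoplus_{p\in V}\pi_{s+4q(p)}KO\longrightarrow\pi_sM(Y).$$
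So $\partial\lambda$ is a configuration of zero charge in $Y$, and hence in $X$.

On the ball around an O$^-$ plane, with boundary sphere $S$, the corresponding sequence is
$$\pi_4KO\to KR^{-4}(S)\xrightarrow{\ \partial\ }\pi_sKO\to\pi_3KO=0.$$
Classes coming from $\pi_4KO$ have even rank. The rank mod 2 therefore descends to a homomorphism $\pi_sKO\to\mathbb Z_2$. It is nonzero on $\partial\lambda$, so $k_p$ is odd, as claimed.

We can now prove that the conditions in (D) are sufficient. A function on $\mathbb F_2^n$ has degree at most $2-s$ exactly when it sums to zero over every affine subspace of dimension $3-s$ [19]. By linear duality, (4.1) says that $k|_Z$ mod 2 is a sum of indicator functions of sets $V\cap Z$. Subtracting the corresponding operations makes every $k_p$ with $p\in Z$ even.

For $s=1,2$ nothing is left. For $s=0$ we are left with whole branes. Each is the realification of a complex point class, so its charge does not depend on its position. When $H=0$, the rank is detected by complex K-theory, and the subtracted operations had rank zero. The remaining whole branes therefore cancel.

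### 4.3. Conserved charges

To prove necessity we intersect the configuration with wrapped branes, in the spirit of the probe arguments of [21].

Suppose first that $H=0$, so that the rank is conserved. Let $W\subset Z$ be an affine subspace of codimension $d\le2-s$, and let $Y$ be a subtorus with fixed set $W$. The twist vanishes on $Y$, since $H$ and $q$ do. We can therefore restrict a charge to $Y$ and integrate it over $Y$.

A brane outside $Y$ gives zero. A brane on $Y$ acquires the Euler class $\eta^d$ of the normal bundle. The result is
$$\Big(\sum_{p\in W}k_p\Big)\,\eta^{s+d}\in\pi_{s+d}KO.\tag{4.2}$$
Since $s+d\le2$, zero charge implies (4.1) when $f$ is the indicator function of $W$.

For $s=1,2$, every nonzero admissible $f$ is such an indicator. For $s=0$, condition (4.1) with $f=1+q$ is the vanishing of the rank mod 2. It remains to show that $1+q$ and the indicators span all admissible $f$.

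If $q=0$, the monomials suffice. Otherwise, suppose that $f$ is neither $0$ nor $1+q$. Then $f$, $f+1+q$ and $q$ are nonzero polynomials of degree at most two, and their supports partition $\mathbb F_2^n$. One of them is supported on at most a third of the points. By (2.4), the possible fractions are $\frac12$ and $\frac12\pm2^{-k-1}$. That polynomial is therefore the indicator of a subspace of codimension two.

If it is $f$ or $f+1+q$, we are done. If it is $q$, choose coordinates in which the O$^+$ planes lie at $p_1=p_2=0$. Every monomial of $f$ then contains $p_1$ or $p_2$, and is the indicator of a subspace of $Z$. This completes the proof in the flat case.

Now allow flux, with $n\le6$ and $s=1,2$. It is enough to use subspaces with $d=2-s$, since the constant function is a sum of two hyperplane indicators. On $Y$ we have $q=0$, and all the classes $\eta^2e_p$ are equal by Section 4.2. The restricted charge is therefore
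$$\Big(\sum_{p\in W}k_p\Big)\,\eta^2e\in\pi_2M(Y).$$
If the flux vanishes on $Y$, then $\eta^2e\neq0$ by (4.2). If it does not and $\dim Y=6$, Section 3.4 shows that $\eta^2e\ne0$ exactly when $\nu=0$. If $\dim Y<6$, push forward to $Y\times S_-^{6-\dim Y}$ with the pulled-back twist. This has $\nu=0$, so again $\eta^2e\ne0$. This proves (D).

### 4.4. Examples

For $s=2$, the operation on a line joining an O$^-$ plane to an O$^+$ plane annihilates a single brane. One O$^+$ plane anywhere on the torus thus removes the charge of every unwrapped D$(7-n)$-brane. For $n=1$ this is the decay of the Type $\widetilde{\rm IA}$ D6-brane found in [3].

For $s=0$, $n=2$ and $q=0$, there is no three-dimensional subspace. The half-branes generate $\mathbb Z\oplus\mathbb Z_2^3$, which by periodicity is the whole D-instanton group considered in [3]. The first relation appears for $n=3$, where one half-brane on each of the eight O-planes is equivalent to four whole branes (cf. [5,15]).

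For $s=1$, the D$(8-n)$-brane at $p$ carries a charge exactly when some hyperplane through $p$ avoids all the O$^+$ planes. Consider the two seven-dimensional models $q=p_1$ and $q=p_1p_2+p_3$. Each has four O6$^-$ planes and four O6$^+$ planes. The non-BPS D5-brane carries a conserved charge in the first model and none in the second. Its fate depends on the arrangement of the O-planes as well as on their numbers.

## 5. Conclusions

We have found the D-brane charges of all flat toroidal orientifolds, including every Type I model without vector structure. Their torsion is a complete invariant of the T-duality class. Brane transfer and the decay of locally stable branes both come from one operation, supported on a subtorus of dimension $3-s$. In the flat case, this operation and the motion of whole branes generate all relations among unwrapped branes.

With flux, the same rule governs unwrapped non-BPS branes in up to five compact dimensions. On $T^6$ there is exactly one further decay, controlled by the parity $\nu$. It is invisible on every proper subtorus, so even a piecewise analysis that included all five-tori would miss it.

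We have not computed the full charge groups when flux is present together with both types of O-plane. The effect of RR flux on the spectrum of Section 3 also remains open.

## Appendix A. Tools from Twisted KR-Theory

Twisted KR-theory is developed in [13,22], building on [18]. We suppress the periodicity generator of $\pi_8KO$ throughout.

*Modules*

The twisted KR-groups of a space are the homotopy groups of a $KO$-module spectrum. An open cell with $a$ invariant and $b$ reflected directions contributes $t^{a-b}KO$, and the twist $u^3$ multiplies this by $t^4$. Two copies of a space exchanged by $\sigma$ contribute its complex K-theory. The Euler class of one reflected direction is $\eta$, and $\eta^3=0$.

The external product identifies the module of a product of finite $\mathbb Z_2$-complexes with the tensor product of their modules over $KO$. By induction over cells it suffices to check this on orbits, where it reduces to $KU\otimes KU\simeq KU\oplus KU$.

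Complex twisted K-theory is obtained by tensoring with $KU$, which is the cone of $\eta$. Let $c$ and $\rho$ denote complexification and realification, and let $\beta$ be the Bott class. Then $c\alpha=2\beta^2$, $\rho(a\cdot cb)=\rho(a)\,b$, and
$$\rho(\beta^k)=2,\ \eta^2,\ \alpha,\ 0\qquad\text{for }k\equiv0,1,2,3\pmod4.\tag{A.1}$$
There is a long exact sequence
$$\cdots\to\pi_{s-1}M\xrightarrow{\ \eta\ }\pi_sM\xrightarrow{\ c\ }\pi_s(M\otimes KU)\to\pi_{s-2}M\to\cdots.\tag{A.2}$$
If $M\otimes KU=0$, then $\eta$ is both invertible and nilpotent on $\pi_*M$, so $M=0$. Applied to a cone, this shows that a map is an equivalence whenever its complexification is.

*The cones $N_d$*

Let $e$ be the bottom cell of $N_d$, and let $\tilde\eta$ generate $\pi_6N_d=\mathbb Z_2$. Then
$$\alpha\tilde\eta=d\,\eta^2e.\tag{A.3}$$
For $d=0$ this is $\alpha\eta=0$. For $d\ne0$ we have $\pi_5N_d=0$, so (A.2) shows that $c\tilde\eta$ is nonzero. It must be the element $d\beta^3e$ of order two in $\pi_6(N_d\otimes KU)=\mathbb Z_{2d}$. Hence
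$$\alpha\tilde\eta=\rho(\beta^2c\tilde\eta)=d\,\rho(\beta^5)\,e=d\,\eta^2e.$$

*Involutions and flat twists*

A lattice with an involution is a sum of trivial, sign and permutation lattices. Up to a change of origin, the translation part of $\sigma$ is a class in $H^2(\mathbb Z_2;\mathbb Z^n)$. This group is the trivial summand reduced mod 2, and a change of basis takes any nonzero class to the first basis vector. This proves (2.2).

Each of $S_+$, $S_-$ and $T_{\rm sw}$ has a fixed point, which splits off stably. Each has an equivariantly trivial tangent bundle, so the Pontryagin–Thom map splits off its top cell as well. Any product $X'$ of them is therefore stably a wedge of representation spheres and free pairs of spheres.

A free pair contributes only classes that are detected by ordinary cohomology. A sphere with $a$ invariant and $b$ reflected directions contributes
$$H^{k-a-b}_{\mathbb Z_2}({\rm pt};\mathbb Z(1+b))$$
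to $H^k_{\mathbb Z_2}(X';\mathbb Z(1))$. When $a+b=k$, this too is detected by ordinary cohomology. When $a+b<k$, it is $\mathbb Z_2$ if $k-a$ is odd, and zero otherwise.

The classes with vanishing ordinary image are thus spanned by the monomials in (2.3) for $k=3$, and by the $ux_i$ for $k=2$. This proves (2.3) for $n_\delta=0$. For $X'=S_-^n$, the only further generators in degree three are the $y_iy_jy_k$, as used in Section 3.1.

For $X=S_\delta\times X'$, use the Gysin sequence, with coefficients $\mathbb Z(1)$:
$$H^1_{\mathbb Z_2}(X')\xrightarrow{u^2}H^3_{\mathbb Z_2}(X')\to H^3_{\mathbb Z_2}(X)\to H^2_{\mathbb Z_2}(X')\xrightarrow{u^2}H^4_{\mathbb Z_2}(X').$$
A flat twist on $X$ maps into the span of the $ux_i$, on which $u^2$ is injective. It therefore maps to zero, and is pulled back from a twist on $X'$, which must also be flat. The terms $u^3$ and $u^2y_i$ lie in the image of the first map and can be dropped.

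*Gluing*

Let $X=Y\times S_-$ with $Y=S_-^{n-1}$, and let $\tau=2h$ with $h=h'+y\wedge\Omega$. The complement of the slices $Y_0,Y_1$ at $\xi=0,\frac12$ is a free pair of copies of $Y\times(0,\frac12)$.

Start with the twist $2h'$ pulled back from $Y$. Reglue it across the middle of this interval by a line bundle $L$, and across the mirror interval by the mirror image. This leaves the slices unchanged and adds the flux $\pm2\,y\wedge c_1(L)$. Since a twist is determined by $H$ and $q$, we obtain $\tau$ by taking $c_1(L)=\pm\Omega$.

A complex class carried from $Y_1$ to $Y_0$ is thus multiplied by $L$. Up to an overall sign, the boundary map into
$$KR^{j+1}(X,Y_0\cup Y_1;\tau)=K^j(Y,2h')$$
is therefore
$$(\lambda_0,\lambda_1)\longmapsto c\lambda_0-L\cdot c\lambda_1,\qquad\lambda_0,\lambda_1\in KR^j(Y,2h').\tag{A.4}$$
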